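# Local energy decay for water waves around a fixed obstacle: a short proof by horizontal dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maity, Ocqueteau and Tucsnak proved that the local energy of linear deep-water waves around a fixed, partially immersed obstacle decays algebraically, with an exponent below $1/16$. We give a short, self-contained proof. Under the same hypotheses it yields every exponent below $2/3$.

## 1. Introduction

### Setting

We use the geometry of [MOT]. Let $\gamma\in C^0([x_-,x_+])\cap C^2((x_-,x_+))$ be positive on $(x_-,x_+)$, with
$$\gamma(x_\pm)=0,\qquad \gamma'(x_-)>0>\gamma'(x_+).$$
Here $\gamma'(x_\pm)$ are the one-sided limits of $\gamma'$, and they may be infinite. Let $\Gamma$ be the graph of $\gamma$, and extend $\gamma$ by zero. The coordinate $y$ points downward. The fluid domain and the free surface are
$$\Omega=\{y>\gamma(x)\},\qquad \mathcal E=\mathcal E_-\cup\mathcal E_+=(-\infty,x_-)\cup(x_+,\infty).$$

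For a function $u$ on $\mathcal E$, let $Du$ be its finite-energy harmonic extension to $\Omega$ with zero Neumann data on $\Gamma$. Let $\Lambda u=-\partial_yDu|_{\mathcal E}$. Both operators are constructed in Section 2. The evolution problem is
$$v_{tt}+g\Lambda v=0,\qquad v(0)=v_0,\quad v_t(0)=v_1. \tag{1}$$
With $\Omega_R=\Omega\cap\{x^2+y^2<R^2\}$, its local energy is
$$E_R(t)=\frac g2\int_{\Omega_R}|\nabla Dv(t)|^2+\frac12\int_{\mathcal E\cap(-R,R)}|v_t(t)|^2 .$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal E)$, and also $\|\cdot\|$ for the operator norm on that space. Put $\omega(x)=(1+x^2)^{-1/2}$ and
$$\mathcal N_s=\|\omega^{-s}v_0\|+\|\omega^{-s}v_1\|+\|v_0\|_{H^1(\mathcal E)}+\|v_1\|_{H^{1/2}(\mathcal E)}.$$

### Previous results

John [J] excluded trapped modes for obstacles lying directly below their waterplane. Hazard and Loret [HL] proved a limiting absorption principle. According to the account in [MOT], Weber [W] obtained $O(t^{-1})$ decay for symmetric motions and zero-mean data. He needed additional geometric conditions, and measured the kinetic energy away from the boundary.

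For the present class, the best result, and the only proof known to us, is the main theorem of Maity, Ocqueteau and Tucsnak [MOT, Theorem 3.5]:
$$E_R(t)\le C\,\mathcal N_s^2\,(1+|t|)^{-\frac{2\beta}{29+3\beta}}\log(2+|t|)\qquad\left(1\le s<\tfrac32,\ \ 0<\beta<s-\tfrac12\right). \tag{2}$$
This exponent is below $1/16$. For smoother data they obtain exponents below $2/19$.

### What is new

**Theorem.** *For every $R>0$ and $0<\delta<2/3$ there is a constant $C=C(\Omega,g,R,\delta)$ such that every solution of (1) with $\mathcal N_1<\infty$ satisfies*
$$E_R(t)\le C\,\mathcal N_1^2\,(1+|t|)^{-\delta}\qquad(t\in\mathbb R).$$

Since $\mathcal N_1\le\mathcal N_s$, this implies (2) for all admissible $s$ and $\beta$.

The proof in [MOT] has four stages:

1. construction of $\Lambda$ by a conformal map and the corner regularity theorems of Brown and Dauge;
2. weighted estimates for the resolvent without obstacle;
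3. transfer of the limiting absorption principle by compactness and Fredholm theory;
4. quantitative resolvent bounds from decompositions into outgoing waves.

We replace the first stage by two comparisons of Dirichlet integrals. The other three are replaced by one observation. Stretch the two quarter-planes under the free surface horizontally by the factor $e^\tau$. Then $\|u\|^2$ changes at logarithmic rate $1$, whereas the Dirichlet integral changes at logarithmic rate at most $2/\pi<1$. For small imaginary $\tau$, this gap makes the resolvent equation coercive at all frequencies at once.

No result of [MOT] is used. We need only basic Sobolev space facts, the Lax–Milgram lemma, Cauchy's theorem, and the spectral theorem with Stone's formula.

The ingredients have classical sources. Complex dilation is due to Aguilar and Combes [AC], and its exterior form to Simon [Si]. It is used for propagation estimates in [P], and for water-wave computations in [BFP]. Working in the region under the free surface goes back to John [J]; related horizontal multipliers appear in uniqueness proofs [KMV]. Lemma 3 is a case of Friedrichs' inequality [F]. Lemma 1 uses variational difference quotients in the spirit of [Sa].

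## 2. The Dirichlet-to-Neumann operator

Rescaling time, we take $g=1$. Put
$$Q=\mathcal E\times(0,\infty),\qquad Q_h=\mathcal E\times(0,h),\qquad a(\phi,\psi)=\int_\Omega\nabla\phi\cdot\overline{\nabla\psi}.$$
For any sesquilinear form we abbreviate $a(\phi,\phi)$ to $a(\phi)$.

Let $\mathscr W$ be the space of $\phi\in H^1_{\rm loc}(\Omega)$ with $\nabla\phi\in L^2(\Omega)$ and $\phi|_{\mathcal E}\in L^2(\mathcal E)$. By the local Poincaré inequality, it is a Hilbert space with squared norm $a(\phi)+\|\phi|_{\mathcal E}\|^2$. Let $\mathscr Z$ be the kernel and $V$ the range of the trace map $\mathscr W\to L^2(\mathcal E)$.

For $u\in V$, define $Du$ as the unique element of $\mathscr Z^\perp$ with trace $u$. Thus $a(Du,\psi)=0$ for all $\psi\in\mathscr Z$, which is the weak form of the mixed boundary problem. Put
$$q(u,f)=a(Du,Df).$$
This form is closed, because $\mathscr Z^\perp$ is complete. Extending $u\in H^{1/2}(\mathcal E)$ to $H^{1/2}(\mathbb R)$ and taking the Poisson integral gives
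$$H^{1/2}(\mathcal E)\subset V,\qquad q(u)\le C\|u\|_{H^{1/2}}^2. \tag{3}$$

Let $\Lambda\ge0$ be the self-adjoint operator associated with $q$. It is injective, since $q(u)=0$ makes $u\in L^2(\mathcal E)$ constant. By construction it satisfies Green's formula
$$a(Du,\psi)=\langle\Lambda u,\psi|_{\mathcal E}\rangle\qquad(u\in\operatorname{Dom}\Lambda,\ \psi\in\mathscr W). \tag{4}$$

**Lemma 1.** *We have $\operatorname{Dom}\Lambda=H^1(\mathcal E)$ and $\|u'\|\le\|\Lambda u\|\le C\|u\|_{H^1}$.*

*Proof.* Let $u\in\operatorname{Dom}\Lambda$, $\phi=Du$ and $\phi^h(x,y)=\phi(x,y+h)$, where $h>0$. Then $\phi^h\in\mathscr W$, with trace $u+\int_0^h\phi_y\,dy$. By convexity and (4),
$$\int_{Q_h}|\nabla\phi|^2\le a(\phi)-a(\phi^h)\le2\operatorname{Re}a(\phi,\phi-\phi^h)=-2\operatorname{Re}\int_{Q_h}\Lambda u\,\overline{\phi_y}\le h\|\Lambda u\|^2+\int_{Q_h}|\phi_y|^2 .$$
Hence $\int_{Q_h}|\phi_x|^2\le h\|\Lambda u\|^2$. The means $h^{-1}\int_0^h\phi\,dy$ therefore have derivatives of norm at most $\|\Lambda u\|$, and they converge to $u$ in $L^2$ as $h\to0$. So $u\in H^1(\mathcal E)$ and $\|u'\|\le\|\Lambda u\|$.

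Conversely, let $\|u\|_{H^1}=1$ and $\phi=Du$. We now shift in the opposite direction, along a slope that avoids the obstacle. The sign $\pm$ is $+$ to the right of the midpoint of $[x_-,x_+]$ and $-$ to its left. Choose $k>0$ and $0<\ell<(x_+-x_-)/2$ such that $\pm\gamma'\le-1/k$ at the points of $(x_-,x_+)$ within distance $\ell$ of $x_\pm$. Put
$$\eta(x)=\big(1-\operatorname{dist}(x,\mathcal E)/\ell\big)_+,\qquad \Phi(x,y)=\big(x\pm kh\eta(x),\ y-h\eta(x)\big).$$
For small $h$, the map $\Phi$ is bi-Lipschitz, with differential $I+O(h)$.

Let $\tilde\gamma$ equal $\gamma$ on $[x_-,x_+]$ and $-|x-x_\pm|/k$ on $\mathcal E_\pm$. The slope condition gives $\tilde\gamma(x\pm kh\eta(x))\le\tilde\gamma(x)-h\eta(x)$, so
$$\Phi(\Omega)\subset\{y>\max(\tilde\gamma(x),-h)\}.$$
Extend $\phi$ to this set by $\phi(x,y)=u(x\pm ky)$ for $y\le0$. The traces on $\mathcal E$ match, and the extension adds $(1+k^2)h\|u'\|^2$ to the Dirichlet integral. Therefore $\psi=\phi\circ\Phi$ satisfies $a(\psi)\le a(\phi)+Ch$.

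On $Q_h$ we have $\psi(x,y)=u(x\pm ky)$. Thus $\psi-\phi\in\mathscr Z$, and by orthogonality $a(\psi-\phi)=a(\psi)-a(\phi)\le Ch$. It follows that
$$\int_{Q_h}|\nabla\phi|^2\le2a(\psi-\phi)+2\int_{Q_h}|\nabla\psi|^2\le Ch.$$
For $f\in C_c^\infty(\mathcal E)$, we obtain
$$|q(u,f)|=\big|a\big(\phi,\,f(x)(1-y/h)_+\big)\big|\le C\big(\|f\|+h\|f'\|\big).$$
Let $h\to0$. By (3) and the density of $C_c^\infty(\mathcal E)$ in $H^{1/2}(\mathcal E)$, the bound $|q(u,f)|\le C\|f\|$ holds for all $f\in H^{1/2}(\mathcal E)$. By the first part, this includes all $f\in\operatorname{Dom}\Lambda$. Hence $u\in\operatorname{Dom}\Lambda^*=\operatorname{Dom}\Lambda$ and $\|\Lambda u\|\le C$. ∎

Formula (4) says that $\Lambda u$ is the weak trace of $-\partial_yDu$ on $\mathcal E$. It is also the almost-everywhere non-tangential trace. Indeed, by reflection, $-\partial_yDu$ differs near each point of $\mathcal E$ from the Poisson integral of $\Lambda u$ by a smooth function vanishing on $\mathcal E$. So $\Lambda$ is exactly the operator of [MOT].

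With $B=\Lambda^{1/2}$, the solution of (1) is
$$v(t)=\cos(tB)v_0+\frac{\sin(tB)}{B}v_1 .$$
It conserves $\|v_t\|^2+q(v)$. By Lemma 1 and (3),
$$\|v_{tt}(t)\|=\|\Lambda v(t)\|\le\|\Lambda v_0\|+\|Bv_1\|\le C\mathcal N_1. \tag{5}$$

The next lemma controls the energy in the fluid by quantities on the free surface.

**Lemma 2.** *For $u\in H^1(\mathcal E)$,*
$$\int_{\Omega_R}|\nabla Du|^2\le C_R\,\|\omega u\|\,\big(\|\Lambda u\|+\|\omega u\|\big).$$

*Proof.* Use polar coordinates $(r,\alpha)$, and enlarge $R$ so that $\Gamma\subset\{r<R\}$. Put $\phi=Du$ and $w=\min(1,R/r)$.

For almost every $r>R$, subtract from $\phi(r,\cdot)$ the affine function of $\alpha$ with the same values at $0$ and $\pi$. This does not increase the $L^2(0,\pi)$ norm of the derivative. Wirtinger's inequality, $\int_0^\pi|p|^2\le\int_0^\pi|p'|^2$ for $p\in H^1_0(0,\pi)$, then gives
$$\int_0^\pi|\phi|^2d\alpha\le\frac32\int_0^\pi|\phi_\alpha|^2d\alpha+C\big(|u(r)|^2+|u(-r)|^2\big).$$
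Integrating against $w\,dr/r$ yields
$$\int_{\Omega\setminus\Omega_R}w\frac{|\phi|^2}{r^2}\le\frac32\int_{\Omega\setminus\Omega_R}w\frac{|\phi_\alpha|^2}{r^2}+C_R\|\omega u\|^2 .$$
Now $\nabla w$ vanishes for $r<R$, and is radial with length $w/r$ for $r>R$. Hence $w\phi\in\mathscr W$, and
$$\Big|\int_\Omega\bar\phi\,\nabla\phi\cdot\nabla w\Big|\le\frac12\int_{\Omega\setminus\Omega_R}w\Big(|\phi_r|^2+\frac{|\phi|^2}{r^2}\Big)\le\frac34\int_\Omega w|\nabla\phi|^2+C_R\|\omega u\|^2 .$$
Taking $\psi=w\phi$ in (4) gives
$$\frac14\int_\Omega w|\nabla\phi|^2\le\|\Lambda u\|\,\|wu\|+C_R\|\omega u\|^2.$$
Finally, $w=1$ on $\Omega_R$ and $w\le C_R\,\omega$ on $\mathcal E$. ∎

## 3. Decay at one frequency scale

**Lemma 3.** *If $\phi$ is harmonic in $Q$ and $\nabla\phi\in L^2(Q)$, then*
$$\Big|\int_Q\big(|\phi_x|^2-|\phi_y|^2\big)\Big|\le\frac2\pi\int_Q|\nabla\phi|^2 .$$

*Proof.* It suffices to treat a real $\phi$ on the quadrant $Q'=\{re^{i\alpha}:r>0,\ 0<\alpha<\pi/2\}$. The function $F=(\phi_x-i\phi_y)^2$ is holomorphic and integrable there, with $\operatorname{Re}F=\phi_x^2-\phi_y^2$ and $|F|=|\nabla\phi|^2$.

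By integrability, $\int_{Q'\cap\{|z|=r\}}|zF|\,|dz|$ tends to zero along suitable sequences $r\to0$ and $r\to\infty$. Cauchy's theorem for $zF(z)$ then shows that
$$c=e^{2i\alpha}\int_0^\infty F(re^{i\alpha})\,r\,dr$$
has the same value for almost every $\alpha$. Integration in $\alpha$ gives both
$$\frac\pi2|c|\le\int_{Q'}|F|\qquad\text{and}\qquad\Big|\int_{Q'}F\Big|=\Big|c\int_0^{\pi/2}e^{-2i\alpha}d\alpha\Big|=|c|.\qquad∎$$

**Proposition 4.** *There is $\tau_0>0$ with the following property. Let $\chi\in C_c^\infty(0,\infty)$ and $n\in\mathbb N$. For $\kappa>0$, $t\ne0$ and $0<\theta<\tau_0$, the operator $U=e^{itB}\chi(B/\kappa)$ satisfies*
$$\|\omega U\omega\|\le C\kappa^2, \tag{6}$$
$$\|\omega U\omega\|\le C\big(\theta\kappa^2+\theta^{-1}(\theta\kappa|t|)^{-n}\big), \tag{7}$$
*with $C$ independent of $\kappa$, $t$ and $\theta$.*

*Proof.* By Lemma 1,
$$\|\omega u\|^2\le\pi\|u\|_\infty^2\le2\pi\|u\|\,\|u'\|\le2\pi\|u\|\,\|\Lambda u\|.$$
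So the spectral projection $P$ of $B$ onto $\kappa\operatorname{supp}\chi$ satisfies $\|P\omega\|=\|\omega P\|\le C\kappa$. Since $U=PUP$, this proves (6). We prove (7) in four steps.

**Step 1: dilation of the form.** For real $\tau$, put
$$(T_\tau\phi)(x,y)=\phi\big(x_\pm+e^{-\tau}(x-x_\pm),\,y\big)\qquad(x\in\mathcal E_\pm),$$
and $T_\tau\phi=\phi$ on $\Omega\setminus Q$. This group preserves $\mathscr W$ and $\mathscr Z$. It acts on functions on $\mathcal E$ by the same formula, and $\|T_\tau u\|^2=e^\tau\|u\|^2$. Moreover $a(T_\tau\phi,T_\tau\psi)=a_\tau(\phi,\psi)$, where
$$a_\tau(\phi,\psi)=\int_{\Omega\setminus Q}\nabla\phi\cdot\overline{\nabla\psi}+e^{-\tau}\int_Q\phi_x\overline{\psi_x}+e^{\tau}\int_Q\phi_y\overline{\psi_y}.$$

This formula defines $a_\tau$ for complex $\tau$. For small $|\tau|$, the form $a_\tau=a+O(|\tau|)$ is coercive on $\mathscr Z$. So for each $u\in V$ there is a unique $Z_\tau u\in\mathscr Z$ with
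$$a_\tau(Z_\tau u,\psi)=(a-a_\tau)(Du,\psi)\qquad(\psi\in\mathscr Z).$$
The operator $Z_\tau$ is holomorphic in $\tau$, and $a(Z_\tau u)\le C|\tau|^2q(u)$. Define a holomorphic family of bounded forms on $V$ by
$$q_\tau(u,f)=a_\tau(Du+Z_\tau u,\,Df).$$
For real $\tau$, the function $T_\tau(Du+Z_\tau u)$ is orthogonal to $\mathscr Z$ and has trace $T_\tau u$. It therefore equals $DT_\tau u$, and
$$q_\tau(u,f)=q(T_\tau u,T_\tau f)\qquad(\tau\text{ real}). \tag{8}$$

For complex $\tau$ and $\phi=Du$, the orthogonality $a(Z_\tau u,\phi)=0$ gives
$$q_\tau(u)-q(u)=(a_\tau-a)(\phi+Z_\tau u,\phi)=\tau\int_Q\big(|\phi_y|^2-|\phi_x|^2\big)+O\big(|\tau|^2q(u)\big).$$
Since $2/\pi<2/3$, Lemma 3 provides $\tau_0\in(0,\frac12)$ such that
$$|q_\tau(u)-q(u)|\le\tfrac23|\tau|\,q(u)\qquad(u\in V,\ |\tau|<\tau_0). \tag{9}$$

**Step 2: the dilated resolvent.** Let $|\tau|<\tau_0$. Since $\frac23|\tau|\le\sin(\frac34|\tau|)$, inequality (9) places $q_\tau(u)$ in the closed sector
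$$\Sigma_\tau=\{\zeta:|\arg\zeta|\le\tfrac34|\tau|\}\cup\{0\}.$$
For $\zeta\notin\Sigma_\tau$ we thus have
$$\big|q_\tau(u)-\zeta\|u\|^2\big|\ge\max\Big(\operatorname{dist}(\zeta,\Sigma_\tau)\|u\|^2,\ \tfrac12q(u)-|\zeta|\|u\|^2\Big).$$
The right side dominates a positive multiple of $q(u)+\|u\|^2$. By Lax–Milgram, for each $f\in L^2(\mathcal E)$ the problem
$$q_\tau(u,p)-\zeta\langle u,p\rangle=\langle f,p\rangle\qquad(p\in V)$$
has a unique solution $u=G(\tau,\zeta)f\in V$, and
$$\|G(\tau,\zeta)\|\le1/\operatorname{dist}(\zeta,\Sigma_\tau). \tag{10}$$
As the inverse of a holomorphic family, $G$ is holomorphic in $(\tau,\zeta)$. For real $\tau$ and $\operatorname{Im}z>0$, identity (8) and $\langle T_\tau u,T_\tau p\rangle=e^\tau\langle u,p\rangle$ give
$$(\Lambda-z)^{-1}=T_\tau\,G(\tau,e^\tau z)\,T_\tau^* . \tag{11}$$

**Step 3: continuation to $\tau=i\theta$.** To continue (11), we average the dilations on the scale $\theta$. Define, as strong integrals on $L^2(\mathcal E)$,
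$$J_\tau=\frac1{\theta\sqrt\pi}\int_{\mathbb R}e^{-(\sigma-\tau)^2/\theta^2}\,T_\sigma\,d\sigma,\qquad J=J_0 .$$
Since $\|T_\sigma\|=e^{\sigma/2}$, the family $J_\tau$ is entire in $\tau$, and $\|J\|$ and $\|J_{\pm i\theta}\|$ are bounded independently of $\theta$. For real $\tau$ we have $J_\tau=JT_\tau$, so (11) gives
$$J(\Lambda-z)^{-1}J^*=J_\tau\,G(\tau,e^\tau z)\,(J_{\bar\tau})^* .$$
If $\pi/2<\arg z<\pi$, the right side is holomorphic on the disc $|\tau|<\tau_0$. For these $z$, the identity therefore also holds at $\tau=i\theta$:
$$J(\Lambda-z)^{-1}J^*=M(z),\qquad M(z):=J_{i\theta}\,G(i\theta,e^{i\theta}z)\,(J_{-i\theta})^* . \tag{12}$$

Here the spectral parameter has turned through the angle $\theta$, while $\Sigma_{i\theta}$ has half-angle only $3\theta/4$. By (10), $M$ is holomorphic and satisfies
$$\|M(z)\|\le\frac C{\theta|z|}\qquad\text{on the sector }-\theta/8<\arg z<\pi .$$
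By the identity theorem, (12) holds on the whole upper half-plane. For $\lambda>0$, Cauchy's estimates on the disc with centre $\lambda$ and radius $\theta\lambda/16$ give
$$\|M^{(j)}(\lambda)\|\le C_j(\theta\lambda)^{-j-1}\qquad(j\ge0). \tag{13}$$

Put $\rho(\lambda)=(M(\lambda)-M(\lambda)^*)/(2\pi i)$. Stone's formula and the substitution $\lambda=\kappa^2r^2$ yield
$$JUJ^*=\int_0^\infty e^{it\kappa r}\;2r\chi(r)\,\kappa^2\rho(\kappa^2r^2)\,dr .$$
By (13), the $n$-th derivative in $r$ of the compactly supported amplitude has norm at most $C\theta^{-n-1}$, uniformly in $\kappa$. Integrating by parts $n$ times gives
$$\|JUJ^*\|\le C\theta^{-1}(\theta\kappa|t|)^{-n}. \tag{14}$$

**Step 4: removing the averaging.** For $u\in H^1(\mathcal E)$ we have $\partial_\sigma T_\sigma u=-e^{-\sigma}(x-x_\pm)\,T_\sigma(u')$. Since $(x-x_\pm)\,\omega$ is bounded,
$$\|\omega(T_\sigma u-u)\|\le C|\sigma|e^{|\sigma|/2}\|u'\|.$$
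Averaging in $\sigma$ and using Lemma 1, we get $\|\omega(1-J)u\|\le C\theta\|\Lambda u\|$. Hence both $\omega(1-J)U$ and $\omega(1-J)U^*$ have norm at most $C\theta\kappa^2$. Now (7) follows from (14) and the identity
$$\omega U\omega=\omega\,JUJ^*\omega+\omega(1-J)U\,J^*\omega+\omega\big(\omega(1-J)U^*\big)^* .\qquad∎$$

## 4. Proof of the Theorem

Normalize $\mathcal N_1=1$. We may assume $\delta=\frac23-\varepsilon$ with $0<\varepsilon<\frac13$. By conservation of energy and time reversal, it suffices to treat large positive $t$. We first show that
$$\|\omega v(t)\|\le Ct^{-\delta}. \tag{15}$$

Choose $\chi\in C_c^\infty(0,\infty)$ with $\sum_{\kappa\in2^{\mathbb Z}}\chi(r/\kappa)=1$ for $r>0$, and put $\tilde\chi(r)=\chi(r)/r$. Since $B$ is injective, $v(t)=\sum_\kappa v^\kappa$ in $L^2(\mathcal E)$, where
$$v^\kappa=\chi(B/\kappa)v(t)=\cos(tB)\chi(B/\kappa)v_0+\kappa^{-1}\sin(tB)\tilde\chi(B/\kappa)v_1 .$$
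Since $\|\omega^{-1}v_j\|\le1$ for $j=0,1$, Proposition 4 applies to both terms. There are three ranges.

* **$\kappa\le t^{-2/3}$.** By (6), $\|\omega v^\kappa\|\le C\kappa$. The sum over this range is $O(t^{-2/3})$.

* **$\kappa\ge t^{1/3}$.** By (5), $\|\omega v^\kappa\|\le C\kappa^{-2}\|\Lambda v(t)\|\le C\kappa^{-2}$. The sum is again $O(t^{-2/3})$.

* **$t^{-2/3}<\kappa<t^{1/3}$.** Take $\theta=t^\varepsilon/(\kappa t)$ and $n\ge2/\varepsilon$ in (7). This is allowed for large $t$, since $\theta\le t^{\varepsilon-1/3}$. We obtain
$$\|\omega v^\kappa\|\le C(1+\kappa^{-1})\big(\kappa t^{\varepsilon-1}+\kappa t^{1-\varepsilon-n\varepsilon}\big)\le C(1+\kappa)\,t^{\varepsilon-1}.$$
The sum is at most $C(\log t+t^{1/3})\,t^{\varepsilon-1}\le Ct^{-\delta}$.

This proves (15). Lemma 2 and (5) now give
$$\int_{\Omega_R}|\nabla Dv(t)|^2\le Ct^{-\delta}.$$
For the surface term, Taylor's formula, (5) and (15) give, for every $h>0$,
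$$\|\omega v_t(t)\|\le\frac{\|\omega v(t+h)\|+\|\omega v(t)\|}h+\frac h2\sup_{t'}\|v_{tt}(t')\|\le C\big(h^{-1}t^{-\delta}+h\big).$$
The choice $h=t^{-\delta/2}$ yields $\|\omega v_t(t)\|^2\le Ct^{-\delta}$. Since $\omega$ is bounded below on $(-R,R)$, we conclude that $E_R(t)\le Ct^{-\delta}$. ∎

The qualitative decay theorem [MOT, Theorem 3.4] follows as well.

**Corollary.** *Let $v_0\in H^{1/2}(\mathcal E)$ and $v_1\in L^2(\mathcal E)$. As $|t|\to\infty$, we have $E_R(t)\to0$ for every $R$, and both $v_t(t)$ and $\Lambda^{1/2}v(t)$ tend to zero weakly in $L^2(\mathcal E)$.*

*Proof.* Approximate the data in $H^{1/2}\times L^2$ by functions in $C_c^\infty(\mathcal E)$. By (3) and conservation of energy, the error has small energy for all time. The Theorem then gives $E_R(t)\to0$.

Thus $v_t(t)$ and $\nabla Dv(t)$ are bounded in $L^2$ and tend to zero in $L^2$ on bounded sets, so they tend to zero weakly. Finally, $\langle Bv(t),Bf\rangle=a(Dv(t),Df)\to0$ for every $f\in V$. Since $Bv(t)$ is bounded and $B$ has dense range, $Bv(t)$ tends to zero weakly. ∎
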